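\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newcommand{\pp}{\varphi}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\wt}{\widetilde}

\title[A short proof of the Bochner type theorem]{A short proof of the Bochner type theorem for inductive limits of Gelfand pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(G,K)$ be the inductive limit of an increasing sequence of separable Gelfand pairs. M.~Rabaoui proved that every $K$-biinvariant continuous function of positive type on $G$ is, in a unique way, an integral of extremal ones. We give a short direct proof, which uses neither Choquet theory nor von Neumann algebras. The representing measure is obtained as a spectral measure of a commutative $C^*$-algebra, and it is unique because its moments can be computed from the function.
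\end{abstract}

\maketitle

\section{Introduction}

Bochner's theorem writes a continuous function of positive type on $\mathbb R$ as a superposition of characters. The Bochner--Godement theorem does the same for a Gelfand pair, with spherical functions in place of characters (cf.~\cite{Go}). Both can be derived from the spectral theory of a commutative algebra of operators.

Analogous results hold for many increasing unions of groups. The characters of countable groups, such as $\mathfrak S_\infty$, were decomposed by E.~Thoma \cite{Th}, and those of $U(\infty)$ by D.~Voiculescu \cite{Vo} and G.~Olshanski \cite[\S 9]{Ol2}. The case of infinite Hermitian matrices is due to A.~Borodin and G.~Olshanski \cite[\S 9]{BO}. Answering a question of J.~Faraut \cite{Fa}, M.~Rabaoui \cite{Ra} proved the theorem for every inductive limit of separable Gelfand pairs. The proof in \cite{Ra} enlarges the cone of biinvariant functions of positive type to a cone of subprojective systems. It shows that this cone is closed, proves with the help of von Neumann algebras that it is a lattice, determines its extremal elements, and applies Choquet's existence and uniqueness theorems. We know of no other proof of the full statement. A related existence result is the direct integral decomposition of representations of inductive limits given by K.-H.~Neeb \cite[Theorem 7.3]{Ne}, which rests on the disintegration theory of $C^*$-algebras.

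In this paper we show that the spectral method is enough. The operators of the representation attached to $\pp$, compressed to the $K$-invariant vectors, generate a commutative $C^*$-algebra. Each character of this algebra gives a function of positive type on $G$, and $\pp$ is the average of these functions. The Cauchy--Schwarz inequality shows that almost all of them are continuous. Almost all of them are spherical, because the obstruction is a non-negative quantity with mean zero. The tools are the G.N.S. construction, the commutative Gelfand--Naimark theorem, and the theorems of Riesz and Stone--Weierstrass. Raikov's theorem serves only to check that our Borel structure is the one of \cite{Ra}.

Section 2 fixes the notation and gives a criterion for a function to be spherical. In Section 3 we prove existence, then uniqueness, and deduce the theorem. Section 4 contains some remarks.

Several of the ideas are borrowed. The commutativity of the compressed operators and the functional equation of spherical functions are due to Olshanski (cf.~\cite[\S 23]{Ol1}, \cite{Fa}); we prove what we need of them. Diagonalising such compressions is D.~Ruelle's method for decomposing invariant states of a $C^*$-algebra (cf.~\cite{Ru}, \cite{LR}, \cite[Chapter 4]{BR}). The mean zero argument is familiar from ergodic decomposition, and uniqueness through moments from de Finetti's theorem. The Cauchy--Schwarz estimate is of the kind used to prove Raikov's theorem. What we add is the remark that, applied on the spectrum, this estimate makes the components continuous. Ruelle's method then works on $G$ itself, and no compact convex set has to be constructed.

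\section{Preliminaries on functions of positive type}

A locally compact group and a compact subgroup form a \emph{Gelfand pair} when convolution of biinvariant integrable functions is commutative.

\begin{defi}
Let $(G(n),K(n))_{n\ge1}$ be Gelfand pairs, with $G(n)$ a closed subgroup of $G(n+1)$ and $K(n)=K(n+1)\cap G(n)$. The groups $G=\bigcup_n G(n)$ and $K=\bigcup_n K(n)$, with the inductive limit topology, form an \emph{Olshanski spherical pair}.
\end{defi}

We fix such a pair. A function on $G$ is continuous exactly when it is continuous on every $G(n)$. We assume that each $G(n)$ has a countable dense subset, and denote by $D$ the union of these subsets. The normalised Haar measure of $K(n)$ is written $\alpha_n$.

A function $\pp$ on $G$ is \emph{of positive type} if $\sum_{i,j}c_i\overline{c_j}\,\pp(g_j^{-1}g_i)\ge0$ for all finite families $g_i\in G$, $c_i\in\mathbb C$. Then $\pp(g^{-1})=\overline{\pp(g)}$ and $|\pp(g)|\le\pp(e)$. Let $\cP^\natural(G)$ be the cone of $K$-biinvariant continuous functions of positive type, and put
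$$E=\cP_1^\natural(G)=\{\pp\in\cP^\natural(G)\mid \pp(e)=1\},\qquad \Omega=\operatorname{Ext}(E).$$

We give $E$ the topology of uniform convergence on the compact subsets of the groups $G(n)$. As these groups are locally compact, a map $y\mapsto\omega_y$ from a topological space $Y$ to $E$ is continuous if and only if $(g,y)\mapsto\omega_y(g)$ is continuous on every $G(n)\times Y$. In particular $(g,\omega)\mapsto\omega(g)$ is continuous on $G(n)\times E$. By a \emph{Radon measure} on $E$ we mean a bounded positive Borel measure which is inner regular with respect to compact sets. The first lemma reconciles these conventions with those of \cite{Ra}.

\begin{lem}\label{top}
Restriction identifies $E$ homeomorphically with a Borel subset of the product $B$ of the weak-$*$ unit balls of the spaces $L^\infty(G(n))$. If the $G(n)$ are second countable, every bounded positive Borel measure on $E$ is Radon.
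\end{lem}

\begin{proof}
We use two standard facts about a locally compact group $H$ (cf.~\cite[Theorem 1.B.13]{BH}). The set $\cP_{\le1}(H)$ of continuous functions of positive type with $\pp(e)\le1$ is weak-$*$ compact. On its subset $\cP_1(H)$, where $\pp(e)=1$, the weak-$*$ topology is that of uniform convergence on compact sets (Raikov's theorem). Thus $E$ is a topological subspace of $\prod_n\cP_1(G(n))$, and a closed one, since it is defined by equalities between values. Each $\cP_1(H)=\cP_{\le1}(H)\setminus\bigcup_{j\ge1}(1-\frac1j)\cP_{\le1}(H)$ is Borel, so $E$ is Borel in $B$. In the second countable case $B$ is compact and metrisable, so its bounded Borel measures are inner regular.
\end{proof}

For $\pp\in E$, the G.N.S. construction gives a unitary representation $(\pi,\cH)$ of $G$, strongly continuous on each $G(n)$, and a unit vector $\xi$ in the space $\cH_K$ of $K$-invariant vectors, such that $\pp(g)=\langle\pi(g)\xi,\xi\rangle$. The operator $P_n=\int_{K(n)}\pi(k)\,\alpha_n(dk)$ is the orthogonal projection onto the $K(n)$-invariant vectors. These projections decrease, so they converge strongly to the orthogonal projection $P$ onto $\cH_K$. Hence, for $x,y\in G$,
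\begin{equation}\label{tilde}
\wt\pp(x,y):=\lim_{n\to\infty}\int_{K(n)}\pp(xky)\,\alpha_n(dk)=\langle\pi(x)P\pi(y)\xi,\xi\rangle .
\end{equation}
The function $\pp\mapsto\wt\pp(x,y)$ is Borel on $E$, being the limit of a sequence of continuous functions.

\begin{defi}
We call $\omega\in E$ \emph{spherical} if $\wt\omega(x,y)=\omega(x)\omega(y)$ for all $x,y\in G$. The set of spherical functions is denoted by $S$.
\end{defi}

We shall work with $S$. The equality $S=\Omega$ will come out at the end.

\begin{lem}\label{defect}
For $\pp\in E$ and $g\in G$, put $\Delta_g(\pp)=\wt\pp(g^{-1},g)-|\pp(g)|^2$. Then $\Delta_g(\pp)\ge0$, and $\pp$ is spherical if and only if $\Delta_g(\pp)=0$ for all $g\in D$. In particular $S$ is a Borel set.
\end{lem}

\begin{proof}
Since $\langle P\pi(g)\xi,\xi\rangle=\pp(g)$, formula \eqref{tilde} gives
$$\Delta_g(\pp)=\|P\pi(g)\xi\|^2-|\pp(g)|^2=\|P\pi(g)\xi-\pp(g)\xi\|^2 .$$
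If this vanishes for $g\in D$, then by continuity $P\pi(y)\xi=\pp(y)\xi$ for all $y\in G$, and $\pp$ is spherical by \eqref{tilde}. For the converse take $x=g^{-1}$ and $y=g$ in the definition.
\end{proof}

\begin{lem}\label{fubini}
Let $\mu$ be a Radon probability measure on $E$. Its barycentre $\pp_\mu(g)=\int_E\omega(g)\,\mu(d\omega)$ belongs to $E$. For $x,y\in G$ and every bounded continuous function $F$ on $E$,
\begin{equation}\label{swap}
\int_E\wt\omega(x,y)F(\omega)\,\mu(d\omega)=\lim_{n\to\infty}\int_{K(n)}\Big(\int_E\omega(xky)F(\omega)\,\mu(d\omega)\Big)\alpha_n(dk).
\end{equation}
\end{lem}

\begin{proof}
Clearly $\pp_\mu$ is biinvariant, of positive type, and equal to $1$ at $e$. For a measure with compact support, the joint continuity of $\omega(g)$ shows that $\pp_\mu$ is continuous on each $G(n)$, and that the two integrals on the right of \eqref{swap} can be exchanged. Both properties pass to $\mu$, which is a limit in total variation of its restrictions to compact sets. Dominated convergence now gives \eqref{swap}.
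\end{proof}

\section{The Bochner type theorem}

Fix $\pp\in E$, with $\pi,\cH,\xi,P$ as above. Let $\cM$ be the set of operators $\pi(m)=\int\pi(g)\,m(dg)$, where $m$ is a bounded regular complex measure on one of the $G(n)$. It is a $*$-algebra, which contains $\pi(g)$ for $g\in G$ and $\pi(f)$ for $f\in L^1(G(n))$. For $T\in\cM$, let $T_P$ be the operator $v\mapsto PTv$ on $\cH_K$.

\begin{lem}\label{comm}
The operators $T_P$, $T\in\cM$, commute with each other.
\end{lem}

\begin{proof}
Let $T=\pi(m)$ and $T'=\pi(m')$, and take $n$ so large that $m$ and $m'$ are measures on $G(n)$. Let $(f_i)$ be an approximate identity of probability densities on $G(n)$, so that $\pi(f_i)\to I$ strongly. The operators
$$P_nT\pi(f_i)P_n=\pi(\alpha_n*m*f_i*\alpha_n)\quad\text{and}\quad P_nT'\pi(f_i)P_n=\pi(\alpha_n*m'*f_i*\alpha_n)$$
come from $K(n)$-biinvariant integrable functions, so they commute. Multiplication is strongly continuous on bounded sets of operators. Taking the limit in $i$, then in $n$, we find that $PTP$ and $PT'P$ commute.
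\end{proof}

\begin{pro}\label{exist}
The function $\pp$ is the barycentre of a Radon probability measure concentrated on $S$.
\end{pro}

\begin{proof}
(a) \emph{Decomposition.} We have $(T_P)^*=(T^*)_P$, so by Lemma \ref{comm} the operators $T_P$ generate a commutative unital $C^*$-algebra $\cA$. Let $X$ be the compact space of its characters. By the theorems of Gelfand--Naimark and Riesz, there is a Radon probability measure $\nu$ on $X$ such that $\langle A\xi,\xi\rangle=\int_X\chi(A)\,\nu(d\chi)$ for all $A\in\cA$. For $\chi\in X$, put
$$s_\chi(T)=\chi(T_P)\quad(T\in\cM),\qquad\omega_\chi(g)=s_\chi(\pi(g))\quad(g\in G).$$
The linear form $s_\chi$ satisfies $s_\chi(I)=1$ and $|s_\chi(T)|\le\|T\|$. Also $s_\chi(T^*T)\ge0$, because $(T^*T)_P$ is a positive operator. So $\omega_\chi$ is of positive type and $\omega_\chi(e)=1$. It is $K$-biinvariant, because $P\pi(k)=\pi(k)P=P$ for $k\in K$. Taking $A=\pi(g)_P$, then $A=(\pi(g)_P)^*\pi(g)_P$, we obtain
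\begin{equation}\label{two}
\int_X\omega_\chi(g)\,\nu(d\chi)=\pp(g),\qquad\int_X|\omega_\chi(g)|^2\,\nu(d\chi)=\|P\pi(g)\xi\|^2=\wt\pp(g^{-1},g).
\end{equation}

\smallskip
(b) \emph{Almost every $\omega_\chi$ is continuous.} For $n,j\ge1$, choose $f_{n,j}$ in an approximate identity of $L^1(G(n))$ so that $T_{n,j}=I-\pi(f_{n,j})$ satisfies $j^2\|T_{n,j}\xi\|^2\le2^{-n-j}$. Put
$$u(\chi)=\sum_{n,j\ge1}j^2\,s_\chi(T_{n,j}^*T_{n,j}).$$
The terms are continuous and non-negative, and $\int_Xu\,d\nu=\sum_{n,j}j^2\|T_{n,j}\xi\|^2\le1$. So the sets $X_R=\{u\le R^2\}$, $R=1,2,\dots$, are compact, and their union $X_\infty$ has measure $1$. For $g\in G(n)$ and $\chi\in X_R$, the Cauchy--Schwarz inequality for $s_\chi$ gives
\begin{equation}\label{cs}
\big|\omega_\chi(g)-s_\chi\big(\pi(g)\pi(f_{n,j})\big)\big|=\big|s_\chi\big(\pi(g)T_{n,j}\big)\big|\le s_\chi(T_{n,j}^*T_{n,j})^{1/2}\le R/j .
\end{equation}
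Translation is continuous in $L^1(G(n))$, so $g\mapsto\pi(g)\pi(f_{n,j})=\pi(\delta_g*f_{n,j})$ is continuous on $G(n)$ for the operator norm. Hence $s_\chi(\pi(g)\pi(f_{n,j}))$ is a continuous function of $(g,\chi)$. Letting $j\to\infty$ in \eqref{cs}, we see that $\omega_\chi(g)$ is continuous on $G(n)\times X_R$, as a uniform limit.

Thus $\chi\mapsto\omega_\chi$ maps $X_\infty$ into $E$ and is continuous on each compact set $X_R$. The image $\mu$ of $\nu$ under this map is therefore a Radon probability measure on $E$. By \eqref{two} its barycentre is $\pp$.

\smallskip
(c) \emph{Almost every $\omega_\chi$ is spherical.} Formula \eqref{swap} with $F=1$, followed by \eqref{two}, gives
$$\int_E\wt\omega(g^{-1},g)\,\mu(d\omega)=\wt\pp(g^{-1},g)=\int_E|\omega(g)|^2\,\mu(d\omega).$$
So the non-negative function $\Delta_g$ has integral zero, and vanishes $\mu$-almost everywhere. Since $D$ is countable, Lemma \ref{defect} shows that $\mu(S)=1$.
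\end{proof}

\begin{pro}\label{uniq}
A Radon probability measure $\mu$ concentrated on $S$ is determined by its barycentre.
\end{pro}

\begin{proof}
Consider the moments $M_r(g_1,\dots,g_r)=\int_E\omega(g_1)\cdots\omega(g_r)\,\mu(d\omega)$. The first one is $\pp_\mu$. Since $\omega(x)\omega(y)=\wt\omega(x,y)$ on $S$, formula \eqref{swap} gives
\begin{equation}\label{rec}
M_{r+1}(x,y,g_2,\dots,g_r)=\lim_{n\to\infty}\int_{K(n)}M_r(xky,g_2,\dots,g_r)\,\alpha_n(dk).
\end{equation}
Hence $\pp_\mu$ determines all the moments.

Let $\iota$ be the continuous injection $\omega\mapsto(\omega(g))_{g\in G}$ of $E$ into the compact space $Z=\{z\in\mathbb C:|z|\le1\}^G$. As $\overline{\omega(g)}=\omega(g^{-1})$, the moments give the integral against $\iota_*\mu$ of every polynomial in the coordinates and their conjugates. By the Stone--Weierstrass theorem they determine the Radon measure $\iota_*\mu$. Finally $\mu(C)=\iota_*\mu(\iota(C))$ for every compact $C\subset E$, and these values determine $\mu$.
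\end{proof}

We can now state the theorem. In \cite{Ra} the word \emph{separable} has the sense of second countable, since it is used there to make the balls of Lemma \ref{top} metrisable. Our statement covers both senses of the word.

\begin{teo}\label{main}
Let $(G,K)$ be an Olshanski spherical pair such that every $G(n)$ has a countable dense subset. Then $\Omega=\operatorname{Ext}(\cP_1^\natural(G))$ is a Borel set, equal to $S$. For each $\pp\in\cP^\natural(G)$ there is exactly one Radon measure $\mu$ on $\Omega$ with
$$\pp(g)=\int_\Omega\omega(g)\,\mu(d\omega)\qquad(g\in G).$$
If the $G(n)$ are second countable, $\mu$ is unique among all bounded positive Borel measures on $\Omega$.
\end{teo}

\begin{proof}
By Lemma \ref{fubini} and Propositions \ref{exist} and \ref{uniq}, the map $\mu\mapsto\pp_\mu$ is an affine bijection from the set of Radon probability measures on $S$ onto $E$. It therefore matches the extremal points of the two sets. The extremal measures are the Dirac masses. Indeed these are extremal, while any other $\mu$ has two points in its support, so that $0<\mu(U)<1$ for some open set $U$, and $\mu$ is a proper convex combination of its normalised restrictions to $U$ and to the complement of $U$. Since $\pp_{\delta_\omega}=\omega$, we get $\Omega=S$, which is Borel by Lemma \ref{defect}.

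A measure representing $\pp\in\cP^\natural(G)$ must have total mass $\pp(e)$. If $\pp(e)=0$, then $\pp=0$ and $\mu=0$. Otherwise the bijection, applied to $\pp/\pp(e)$, gives existence and uniqueness. The last assertion follows from Lemma \ref{top}.
\end{proof}

\section{Remarks and open questions}

(1) The theorem identifies $\cP^\natural(G)$ with the cone of Radon measures on $\Omega$. The lattice property of $\cP^\natural(G)$, which is one of the steps in \cite{Ra}, thus becomes a consequence. The Bochner--Godement theorem for the pairs $(G(n),K(n))$ was not used either: it is the case of a constant sequence.

(2) The last section of \cite{Ra} raises the problem of finding $\mu$ from $\pp$. Formula \eqref{rec} computes the moments of $\mu$ by repeated averaging. Part (a) of the proof of Proposition \ref{exist} gives them in closed form: for $\pp\in E$,
$$\int_\Omega\omega(g_1)\cdots\omega(g_r)\,\mu(d\omega)=\langle\pi(g_1)P\pi(g_2)P\cdots P\pi(g_r)\xi,\xi\rangle .$$
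This is the analogue of Ruelle's formula for invariant states (cf.~\cite{Ru}, \cite{BR}). Describing $\mu$ in an explicit parametrisation of $\Omega$ remains a separate problem for each pair.

(3) The countable set $D$ enters only through Lemma \ref{defect}, which is used to show that $S$ is Borel and to collect the null sets in part (c) of the proof of Proposition \ref{exist}. We do not know exactly which pairs, with no countability assumption, admit a representing Radon measure on $\Omega$ for every $\pp$.

\end{document}
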